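# Bi-stochastic graph Laplacian under strong noise: diffusion limit beyond freezing and the sharp threshold for eigen-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees for the bi-stochastically normalized graph Laplacian on noisy manifold data need the normalized affinities to stay close to the clean ones. We study heteroskedastic high-dimensional Gaussian noise that changes these affinities by powers of the sample size $n$. Such noise has a freezing threshold, above which a few random entries dominate each row. There the Dirichlet form has the wrong limit and point-wise convergence fails. We prove that the resolvent and heat semigroup nevertheless converge to those of the weighted manifold Laplacian, with exactly the noiseless diffusion constant, at every bounded multiple of the freezing threshold. The cause is an exact identity for matrix scaling on a Poisson weighted tree. For bandwidths $n^{-a}$ we also find the sharp noise threshold for eigen-convergence. Below it the eigenvalues and eigenvectors converge, and above it every eigenvalue of fixed index tends to zero.

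## 1 Introduction

Graph Laplacian methods recover the geometry of a data manifold from a matrix of kernel affinities. High-dimensional noise of unequal size across samples distorts this matrix, and bi-stochastic normalization is a known remedy [8, 19, 20].

The usual explanation is algebraic. Noise vectors $\xi_i$ add $|\xi_i|^2+|\xi_j|^2-2\langle\xi_i,\xi_j\rangle$ to a squared distance, along with a cross term involving the clean data. The first two terms rescale the rows and columns of the Gaussian affinity matrix, which the normalization undoes. The rest is assumed negligible compared with the bandwidth $\epsilon$. Under such an assumption, Cheng and Landa [8] proved point-wise convergence to the weighted Laplacian $\Delta_p$. They left open eigen-convergence, broader noise models, and the tightness of their noise condition.

We treat noise for which the third term is large. For isotropic noise of length $\sigma$ in $\mathbb R^m$, it multiplies each affinity by $e^{\tau G}$, where $G$ is nearly standard normal and $\tau=\sigma^2/(2\epsilon\sqrt m)$. The results of [8, 19, 20] need $\tau\to0$. On a $d$-dimensional manifold a row has about $N=n\epsilon^{d/2}$ relevant entries. A sum of $N$ such log-normal variables *freezes* at $\tau=\sqrt{2\log N}$, meaning that its few largest terms dominate it from then on [4, 11]. We write
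$$\tau=\beta\sqrt{2\log N},$$
and allow $\beta$ to be arbitrarily large and to vary over the manifold.

Where $\beta>1$, the dominant edges are too long, and their mean squared length is inflated by the factor $\beta$. A random walk on the resulting sparse graph also backtracks, which slows it down. We show that bi-stochastic normalization makes the slowdown factor exactly $1/\beta$, so the two effects cancel. This source of robustness does not rely on concentration of the affinities.

The contributions are:

- a diffusion limit with the correct constant, on both sides of the freezing transition;
- the exact noise threshold for eigen-convergence;
- estimates on the scaling factors that need no constraint in the scaling problem.

Section 2 gives the setting and Section 3 analyzes the matrix scaling. Sections 4 and 5 contain the convergence theorems, and Section 6 discusses their limitations. All proofs are in Section 7.

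### 1.1 Main results

Let $P$ be the bi-stochastic affinity matrix with zero diagonal, and let $L=(I-P)/\epsilon$.

- For every bounded noise profile $\beta$, Theorem 4.3 shows that $F(L)$ converges strongly to $F(-\Delta_p)$ for all bounded continuous $F$. This includes the heat semigroup and the resolvent. An eigenvector with bounded eigenvalue is either localized or close in $\ell^1$ to a manifold eigenfunction.

- Theorem 4.4 shows that the Dirichlet form of a smooth $f$ converges to $\int\max(1,\beta)|\nabla f|^2p$, and that the point-wise error has order $\epsilon^{-1/2}$ in the frozen region. So Theorem 4.3 cannot follow from consistency on smooth test functions.

- For $\epsilon=n^{-a}$, Theorem 5.1 gives an explicit $\beta_*(a,d)$. The eigenpairs converge if $\max\beta<\beta_*$, and each eigenvalue of fixed index tends to zero if $\max\beta>\beta_*$. Since $\beta_*\to\infty$ as $a\uparrow2/d$, eigen-convergence can hold arbitrarily deep in the frozen phase.

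For isotropic Gaussian noise, the bound in [8] needs $\sigma^2\sqrt{\log n/m}=o(\epsilon^{3/2})$ and a positive fraction of clean samples. Here every sample may be noisy, and Theorem 4.3 needs only $\sigma^2/\sqrt m=O(\epsilon\sqrt{\log n})$.

### 1.2 Notations

Put $\ell=\log n$, $h=\sqrt\epsilon$ and $N=nh^d$. For clean points $y_i$, put $z_{ij}=(y_j-y_i)/h$ and $\rho_Xf=(f(y_i))_{i\le n}$. We use
$$\langle u,v\rangle_n=\tfrac1n\sum_iu_iv_i,\qquad \|u\|_n^2=\langle u,u\rangle_n,\qquad \|u\|_{1,n}=\tfrac1n\sum_i|u_i|.$$
For a matrix $A$ and index sets $S,T$, let $A(S,T)=\sum_{i\in S,j\in T}A_{ij}$. The symbol $[u]_K$ denotes $u$ clipped to $[-K,K]$. Positive constants $c,C$ do not depend on $n$ and may change between lines. "With high probability" (w.h.p.) means with probability tending to one.

### 1.3 Related works

**Bi-stochastic graph Laplacians.** The population operator was analyzed in [21], and eigen-convergence on a clean torus in [27]. For traditional normalizations on clean data, see [7, 9]. The noise results closest to ours are [8], and [19, 20] at fixed bandwidth. They allow more general noise distributions, but the normalized matrix remains a small perturbation of the clean one. Other normalizations under noise are studied in [1, 12, 14].

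**Random matrix scaling and freezing.** Concentration of scaling factors for light-tailed random matrices is proved in [13, 18]. In our frozen phase the factors do not concentrate. Freezing of kernel sums in high dimension appears in [5, 28]. Heavy-tailed reversible chains with row normalization are related to the Poisson weighted infinite tree [3] in [6, 10].

**Techniques.** Our tree identity is a form of the statistical tilt symmetry of disordered systems [24]. We have not found it applied to matrix scaling before. Combining monotone iteration with mass transport follows [23]. The passage to the continuum adapts correctors [17], oscillating test functions [22], and truncation for degenerate conductances [15]. Eigenvectors localized at traps are familiar in random conductance models [16].

## 2 Preliminaries

### 2.1 Manifold data and noise

**Assumption (A1).** $\mathcal M$ is a fixed smooth, compact, connected $d$-dimensional submanifold of $\mathbb R^D\subset\mathbb R^m$ without boundary. The points $y_1,\dots,y_n$ are i.i.d. with a smooth positive density $p$.

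**Assumption (A2).** We observe $x_i=y_i+\xi_i$, where $\xi_i=\sigma_n(y_i)g_i$. The $g_i\sim\mathcal N(0,\Sigma)$ are i.i.d. and independent of the clean points. The quantities $m,\Sigma,\epsilon$ depend on $n$, and for some $\gamma>0$,
$$\min\big\{\|\Sigma\|_F^2/\|\Sigma\|_2^2,\ 1/\epsilon,\ N\big\}\ge n^\gamma .$$

**Assumption (A3).** Let $\tau(y)=\sigma_n(y)^2\|\Sigma\|_F/(2\epsilon)$. The functions $\tau/\sqrt{2\log N}$ are uniformly Lipschitz and converge uniformly to a function $\beta\ge0$.

The isotropic case is $\Sigma=I/m$ with $m\ge n^\gamma$. The limiting operator is $\Delta_p=\Delta+p^{-1}\nabla p\cdot\nabla$, and $0=\mu_1<\mu_2\le\cdots$ are the eigenvalues of $-\Delta_p$. Assumptions (A1)–(A3) are in force throughout.

### 2.2 Bi-stochastic graph Laplacian

Let $W_{ij}=e^{-|x_i-x_j|^2/4\epsilon}$ for $i\ne j$, and $W_{ii}=0$. For $n\ge3$ there is a unique symmetric diagonal scaling $P$ of $W$ with unit row sums [20, 25]. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L=(I-P)/\epsilon$. With
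$$\Pi_n(F)=\tfrac1n\sum_{i,j}P_{ij}F_{ij},\qquad (\nabla_hu)_{ij}=(u_j-u_i)/h,$$
we have $\langle u,Lv\rangle_n=\frac12\Pi_n(\nabla_hu\,\nabla_hv)$.

Fix a maximal $h$-separated set $\{q_a\}\subset\mathcal M$ with Voronoi cells $C_a$. Put $V_a=\{i:y_i\in C_a\}$ and $Q_a=\{i:|y_i-q_a|\le5h\}$. A pair $i\neq j$ is *near* if $|z_{ij}|\le\ell$, and *far* otherwise.

### 2.3 Rescaled affinity matrix

For standard normal $G$, let $Z=e^{\tau G-b(\tau)}$ and $\Phi(t)=N\,\mathbb E\min(tZ,1)$, where $b(\tau)$ is chosen so that $\Phi(1)=1$.

**Lemma 2.1.** *Let $0\le\tau\le C\sqrt\ell$. There is $\alpha_0>0$ such that, for large $n$:*

*(i) $0<b(\tau)\le C\ell$ and $|b'(\tau)|\le1+\tau$.*

*(ii) $\Phi(t)\le t^{\alpha_0}$ for $t\le1$, and $t^{\alpha_0}\le\Phi(t)\le t$ for $1\le t\le\sqrt N$.*

*(iii) If $\tau/\sqrt{2\log N}\to\beta$ and $\alpha=1/\max(1,\beta)$, then for fixed $t>0$,*
$$N\,\mathbb P(Z>t)\to(1-\alpha)t^{-\alpha},\qquad N\,\mathbb E[Z;Z\le t]\to\alpha t^{1-\alpha}.$$
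*Moreover $b(\tau)/\log N\to b_\infty(\beta)$, where $b_\infty(\beta)=1+\beta^2$ for $\beta\le1$ and $b_\infty(\beta)=2\beta$ for $\beta\ge1$.*

Put $\tau_i=\tau(y_i)$ and $G_{ij}=\langle g_i,g_j\rangle/\|\Sigma\|_F$. Define zero-diagonal matrices by
$$A^\circ_{ij}=\exp\Big(-\tfrac14|z_{ij}|^2+\sqrt{\tau_i\tau_j}\,G_{ij}-\tfrac12b(\tau_i)-\tfrac12b(\tau_j)\Big),\qquad A_{ij}=A^\circ_{ij}\,e^{-\langle y_i-y_j,\xi_i-\xi_j\rangle/2\epsilon}.$$
Expanding $|x_i-x_j|^2$ shows that $A$ is a diagonal scaling of $W$. Hence $P_{ij}=\eta_iA_{ij}\eta_j$ for a positive vector $\eta$.

Call a set of indices *regular* if $\big|\langle g_i,\Sigma g_j\rangle/\|\Sigma\|_F^2-\delta_{ij}\big|\le n^{-\gamma/3}$ for all $i,j$ in it.

**Lemma 2.2.** *(i) The set $\{1,\dots,n\}$ is regular outside an event of superpolynomially small probability. W.h.p. the following hold uniformly: $|V_a|=(1+o(1))n\int_{C_a}p\asymp N$; $|G_{ij}|\le C\sqrt\ell$; $A_{ij}=(1+o(1))A^\circ_{ij}$ for near pairs; and for all $i\ne j$,*
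$$n^{-C}e^{-|z_{ij}|^2/3}\le A_{ij}\le n^Ce^{-|z_{ij}|^2/5}.\tag{2.1}$$

*(ii) Fix $k,K$. Let $i_1,\dots,i_k,j$ be distinct, with clean points within $2\ell h$ of some $x\in\mathcal M$. Condition on the clean points and on regular $g_{i_1},\dots,g_{i_k}$. Then $(G_{i_sj})_{s\le k}$ and a standard normal vector each leave a cube $[-C\sqrt\ell,C\sqrt\ell]^k$ with probability $O(n^{-K})$. On this cube their densities agree up to a factor $1+O(n^{-c})$, and*
$$A^\circ_{i_sj}=(1+O(n^{-c}))\,e^{-|z_{i_sj}|^2/4}\,e^{\tau(x)G_{i_sj}-b(\tau(x))}.$$

Let $B_{ij}=A_{ij}^\circ e^{|z_{ij}|^2/8}$ for near pairs, and $B_{ij}=0$ otherwise.

**Lemma 2.3.** *(i) There is $q>0$ such that w.h.p. $A(S,T)\ge c\kappa^qN$ for all $a$, all $\kappa\in[n^{-c},1]$, and all $S,T\subset Q_a$ with at least $\kappa N$ elements each.*

*(ii) Given clean points satisfying Lemma 2.2(i), every moment of $D_i=\sum_j\min(B_{ij},1)$ is bounded. W.h.p., for all $a$ and $t\le1$,*
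$$\sum_{i\in V_a}\sum_j\min(tB_{ij},1)\le N(Ct^{\alpha_0}+n^{-c}).$$

## 3 Matrix scaling under strong noise

### 3.1 Bounds on the scaling factors

Call a positive vector $\eta'$ a *sub-scaling* if $r_i':=\eta_i'\sum_jA_{ij}\eta'_j\le1$ for all $i$.

**Proposition 3.1.** *W.h.p. the following hold for all $a$, $K\ge1$ and $r\ge0$.*

*(i) At most $N(CK^{-c}+n^{-c})$ indices $i\in V_a$ have $\eta_i\notin[1/K,K]$. The same is true for the scaling of $A$ with any one index deleted. The bound on the number of entries above $K$ holds for every sub-scaling.*

*(ii) $\sum_{i\in V_a}\sum_jP_{ij}\mathbf 1\{|z_{ij}|\ge r\}\le N(Ce^{-cr^2}+n^{-c})$. Far pairs satisfy $P_{ij}\le e^{-|z_{ij}|^2/6}$.*

*(iii) For each fixed $\kappa>0$, $P(S,T)\ge c(\kappa)N$ whenever $S,T\subset Q_a$ have at least $\kappa N$ elements each.*

**Lemma 3.2 (Stability).** *For each $\delta>0$ there is $\delta'>0$ such that w.h.p. the following holds. Every sub-scaling with $\|1-r'\|_{1,n}\le\delta'$ satisfies $|\log(\eta'_i/\eta_i)|\le\delta$ for all but $\delta n$ indices.*

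### 3.2 Local limit

Let $\mathcal M_f=\{\beta>1\}$ be the frozen region, and put $\alpha=1/\beta$ there. For $x\in\mathcal M_f$, let $\mathcal T_x$ be a random tree with root $o$. The edges from each vertex to its children carry marks $(w,z)\in(0,\infty)\times T_x\mathcal M$, which form an independent Poisson process of intensity
$$p(x)\,\alpha(1-\alpha)\,w^{-\alpha-1}e^{-\alpha|z|^2/4}\,dw\,dz.\tag{3.1}$$
Put $w_{ji}=w_{ij}$ and $z_{ji}=-z_{ij}$. Almost surely $\sum_jw_{oj}<\infty$. Given the weights, the labels $z$ are independent $\mathcal N(0,2\beta(x)I)$.

Write $\mathbb P_x,\mathbb E_x$ for the law of $\mathcal T_x$, and $\mathbf E=\int_{\mathcal M_f}\mathbb E_x[\,\cdot\,]\,p(x)\,dx$. A *factor* is a measurable function of $(x,\mathcal T_x)$. Its value at a vertex is obtained by moving the root there. The tree satisfies the mass transport principle $\mathbf E\sum_jF(o,j)=\mathbf E\sum_jF(j,o)$ for $F\ge0$ [2, 3].

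A *local function* $\Psi$ is a bounded continuous function of $x$ and of a finite-radius neighborhood of the root in the marked subgraph $\{w\ge\delta\}$, for some $\delta>0$. We require it to vanish for $x$ outside a compact subset of $\mathcal M_f$. Local functions are dense in $L^2(\mathbf E)$. We also evaluate them at sample vertices, using $y_i$ and the marks $(A_{ij},z_{ij})$.

**Proposition 3.3.** *There is a positive factor $\eta$, depending only on $x$ and the weights, such that $\mathbf E|\log\eta|<\infty$ and $P_{ij}:=\eta_iw_{ij}\eta_j$ has unit row sums. Put $\Pi(F)=\mathbf E\sum_jP_{oj}F(o,j)$.*

*(i) Let $\Psi$ be a local function, and let $F,H$ be continuous with polynomial growth. Put $R_i=\sum_jP_{ij}F(y_i,z_{ij},\Psi_i,\Psi_j)$. Define $R_o$ in the same way on $\mathcal T_x$ if $x\in\mathcal M_f$. Otherwise let $R_o=\mathbb EF(x,\mathsf N,0,0)$, with $\mathsf N\sim\mathcal N(0,2I)$ on $T_x\mathcal M$. Then, in probability,*
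$$\frac1n\sum_a\sum_{i\in V_a}\Big|\frac1{|V_a|}\sum_{k\in V_a}H(R_k)-\mathbb E_{y_i}H(R_o)\Big|\to0 .$$

*(ii) For vertex sets $S,T$ defined by factors and $\kappa>0$,*
$$\Pi\big(o\in S,\ j\in T,\ |z_{oj}|\le2\big)\ge c(\kappa)\int_{\mathcal M_f}\mathbf 1\{\mathbb P_x(o\in S)>\kappa,\ \mathbb P_x(o\in T)>\kappa\}\,p .$$

### 3.3 The tilt identity

The next theorem computes the effective diffusion constant of the tree.

**Theorem 3.4.** *For every bounded measurable tangent field $\zeta$ on $\mathcal M_f$,*
$$\inf_\chi\ \Pi\big((\zeta\cdot z_{oj}+\chi_j-\chi_o)^2\big)=2\int_{\mathcal M_f}|\zeta|^2p,$$
*where the infimum is over bounded factors $\chi$.*

The choice $\chi=0$ gives $2\int\beta|\zeta|^2p$. The infimum removes exactly the factor $\beta$.

## 4 Convergence of graph Laplacian

### 4.1 Compactness and correctors

Let $\{\vartheta_a\}$ be a partition of unity with $\vartheta_a$ supported within $2h$ of $q_a$ and $|\nabla\vartheta_a|\le C/h$. For $u\in\mathbb R^n$, let $m_a$ be a median of $u$ on $V_a$, and put $U_n=\sum_am_a\vartheta_a$.

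**Proposition 4.1.** *Fix $C_0,\kappa>0$. There are $C=C(C_0)$ and $K=K(C_0,\kappa)$ such that w.h.p. every $u$ with $\|u\|_n^2+\langle u,Lu\rangle_n\le C_0$ satisfies*
$$\|U_n\|_{H^1}^2+\sum_ah^d\sup_{C_a}|\nabla U_n|^2+\Pi_n\big((\nabla_h\rho_XU_n)^2\big)\le C,$$
*and $|u_i-U_n(y_i)|\le Kh$ for all but $\kappa n$ indices.*

**Proposition 4.2.** *Let $\varphi\in C^\infty(\mathcal M)$. There is a function $\varpi:[0,\infty)\to[0,\infty)$ tending to zero with the following property. For each $\delta>0$ there are random vectors $\chi$, with entries bounded uniformly in $n$, such that*
$$\theta_{ij}=(\nabla_h\rho_X\varphi)_{ij}+\chi_j-\chi_i,\qquad J_a=\frac1{|V_a|}\sum_{i\in V_a}\sum_jP_{ij}\theta_{ij}z_{ij}$$
*satisfy, w.h.p. and for all integers $0\le t\le1/\delta$,*
$$\frac1n\sum_i\Big|\sum_jP_{ij}\theta_{ij}\Big|\le\delta,\qquad \sum_ah^d|J_a-2\nabla\varphi(q_a)|^2\le\delta,\qquad \Pi_n\big((|\theta|-t)_+^2\big)\le\varpi(t)+\delta .$$

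### 4.2 Convergence of $L$

**Theorem 4.3.** *Assume (A1)–(A3).*

*(i) For every bounded continuous $F:[0,\infty)\to\mathbb R$ and every $f\in L^2(p)$,*
$$\big\|F(L)\rho_Xf-\rho_X\big(F(-\Delta_p)f\big)\big\|_n\to0\quad\text{in probability}.$$

*(ii) Fix $C_0,\delta>0$. W.h.p. every eigenpair $(\lambda,v)$ of $L$ with $\lambda\le C_0$ and $\|v\|_n=1$ has one of two properties. Either $\|v\|_{1,n}\le\delta$, or there is an eigenpair $(\mu,\psi)$ of $-\Delta_p$ with $|\lambda-\mu|\le\delta$ and $\|v-\rho_X\psi\|_{1,n}\le\delta$.*

*Remark.* The proof uses the difference between $A$ and $A^\circ$ only through Lemma 2.2(i). The theorem therefore survives an arbitrary further perturbation $s_i+s_j+o(\epsilon)$ of the squared distances, with a uniform $o(\epsilon)$. With $\beta=0$, this covers the outlier model of [8] at the bandwidths in (A2).

**Theorem 4.4.** *For $f\in C^\infty(\mathcal M)$, in probability,*
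$$\langle\rho_Xf,L\rho_Xf\rangle_n\to\int_{\mathcal M}\max(1,\beta)|\nabla f|^2p,\qquad \epsilon\|L\rho_Xf\|_n^2\to\mathbf E\Big[2\beta|\nabla f|^2\sum_jP_{oj}^2\Big].$$
*The second limit is positive unless $\nabla f$ vanishes on $\mathcal M_f$.*

## 5 The threshold for eigen-convergence

Let $\epsilon=n^{-a}$ with $0<a<2/d$, so that $N=n^\nu$ with $\nu=1-ad/2$. The function
$$\mathsf t(\beta)=2\beta\sqrt{\nu(1+\nu)}-\nu\, b_\infty(\beta)$$
is increasing. It will be the exponent of the largest entry of $A$. The root of $\mathsf t(\beta)=2a$ is
$$\beta_*=\begin{cases}\big(\sqrt{1+\nu}-\sqrt{1-2a}\big)/\sqrt\nu,& a\le\sqrt{\nu(1+\nu)}-\nu,\\[2pt] a\big/\big(\sqrt{\nu(1+\nu)}-\nu\big),&\text{otherwise.}\end{cases}$$

**Theorem 5.1.** *Assume (A1)–(A3) with $\epsilon=n^{-a}$, and fix $k$.*

*(i) If $\max\beta<\beta_*$, then $\lambda_k\to\mu_k$ in probability. For unit eigenvectors $v_k$ belonging to $\lambda_k$, also $\min_\psi\|v_k-\rho_X\psi\|_n\to0$ in probability, where $\psi$ ranges over the eigenspace of $\mu_k$.*

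*(ii) If $\max\beta>\beta_*$, then $\lambda_k\to0$ in probability.*

At the bandwidth $a=2/(d+6)$ of [8], the threshold is $\beta_*=(\sqrt{d+12}-\sqrt{d+2})/\sqrt6$. For $d=2$ and $a=0.9$ it is about $3.88$, well inside the frozen phase.

The proof needs control of every vertex. For distinct $i,j\in V_a$, and with $\tau=\tau(q_a)$, put
$$H^t_{ij}=\min\big(te^{\tau G_{ij}-b(\tau)},1\big),\qquad H^t_{ii}=0,\qquad \Lambda_t=|V_a|\Phi(t)/N.$$

**Lemma 5.2.** *Let $t\le\sqrt N$ be a fixed positive power of $n$, so that $\Lambda_t\ge ct^{\alpha_0}$. W.h.p., in every cell, $A_{ij}\ge cH^t_{ij}/t$, all row sums of $H^t$ are $(1+o(1))\Lambda_t$, and*
$$\big\|H^t-\Lambda_t\mathbf 1\mathbf 1^T/|V_a|\big\|_2=o(\Lambda_t).$$

**Proposition 5.3.** *Fix a small $\delta>0$ and let $t=n^{4\delta/\alpha_0}$. W.h.p., uniformly in $a$ and $i\in V_a$,*
$$\sum_{j\in V_a}H^t_{ij}\mathbf 1\{\eta_j<n^{-\delta}\}=o(\Lambda_t).$$
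*Consequently $\max_i\eta_i\le n^{o(1)}$ w.h.p.*

## 6 Discussion

Freezing destroys point-wise consistency but leaves the diffusion limit intact. Eigen-convergence fails for a separate reason, namely rare pairs of samples that keep nearly all their affinity between themselves.

We prove no convergence rates and do not decide the case $\max\beta=\beta_*$. We use exact scaling and Gaussian noise with a Lipschitz level. Strong noise whose level jumps between neighboring samples is not covered. The threshold $\beta_*$ concerns this Laplacian and is not a lower bound for all estimators.

Theorem 3.4 holds for every $\beta$, which suggests that Theorem 4.3 may persist when $\beta$ grows polynomially. A proof would need estimates that are uniform as $P$ approaches a matching.

## 7 Proofs

In the proofs of Lemmas 2.3 and 5.2, Proposition 5.3 and Theorem 5.1, probabilities are conditional on clean points satisfying Lemma 2.2(i).

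### 7.1 Proofs in Section 2

**Proof of Lemma 2.1.** The case $\tau=0$ is immediate. Otherwise put $v=(b(\tau)-\log t)/\tau$, and let $\phi$ be the standard normal density. Then
$$t\Phi'(t)=N\,\mathbb E[tZ;tZ<1]=N\phi(v)I_1,\qquad N\,\mathbb P(tZ\ge1)=N\phi(v)I_2,$$
where
$$I_1=\int_0^\infty e^{(v-\tau)s-s^2/2}ds,\qquad I_2=\int_0^\infty e^{-vs-s^2/2}ds.$$
The two quantities in the first display add up to $\Phi(t)$.

For $t\le\sqrt N$, concavity gives $\Phi(t)\le\sqrt N$, so $v\ge c\sqrt\ell$. Since $I_1\ge c/(1+\tau)$ and $I_2\le1/v$, the slope $t\Phi'/\Phi=I_1/(I_1+I_2)$ lies in $[\alpha_0,1]$. This gives (ii), and also $b>0$.

From $1\le N\mathbb EZ$ we get $b\le\log N+\tau^2/2$. Differentiating $\Phi(1)=1$ shows that $b'$ is the mean of $\mathcal N(\tau,1)$ conditioned to lie below $b/\tau>0$. This mean lies in $[-1,\tau]$, which proves (i).

Let $t$ range over a compact subset of $(0,\infty)$. Then $v\ge(1-o(1))\sqrt{2\log N}$ and $vI_2\to1$.

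If $\beta\le1$, then $\tau-v\le o(v)$, so $vI_1\to\infty$ and the slope tends to $1$. At $t=1$ we also have
$$1\ge Ne^{\tau^2/2-b}\,\mathbb P(G<v-\tau)\ge N^{1-o(1)}e^{\tau^2/2-b},$$
which identifies $b_\infty$.

If $\beta>1$, note that $N\phi(v)(I_1+I_2)$ decreases in $v$. It tends to zero at $v=(1+\delta)\sqrt{2\log N}$ for small $\delta>0$. Thus $v/\tau\to\alpha$, which identifies $b_\infty$ and gives $I_1/I_2\to\alpha/(1-\alpha)$.

In both cases the slope tends to $\alpha$. So $\Phi(t)\to t^\alpha$ and $t\Phi'(t)\to\alpha t^\alpha$, and (iii) follows. ∎

**Proof of Lemma 2.2.** Bernstein's inequality for Gaussian quadratic forms bounds the probability of irregularity by $Cn^2\exp(-cn^{\gamma/3})$. The cell counts follow from Chernoff's inequality. Gaussian tail bounds give $|G_{ij}|\le C\sqrt\ell$ and
$$|\langle y_i-y_j,\xi_i-\xi_j\rangle|/\epsilon\le C|z_{ij}|\big(\ell^{3/2}\|\Sigma\|_2/\|\Sigma\|_F\big)^{1/2}\le n^{-c}|z_{ij}|.$$
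Together with Lemma 2.1(i), this proves (i).

In (ii), the vector is centered Gaussian with covariance $I+O(n^{-\gamma/3})$, which gives the tail and density statements. By (A3) and Lemma 2.1(i), $\tau$ and $b(\tau)$ vary by $O(n^{-c})$ over distances $2\ell h$. ∎

**Proof of Lemma 2.3.** (i) By passing to subsets and adjusting constants, we may take $S,T$ disjoint and of equal size $k=\kappa N$. Put $t=C_1\kappa^{-6/\alpha_0}$ and $X_j=\sum_{i\in S}\min(tA^\circ_{ij},1)$ for $j\in T$.

Given regular $(g_i)_{i\in S}$, the $X_j$ are independent. By Lemmas 2.1(ii) and 2.2(ii),
$$\mathbb EX_j\ge cC_1^{\alpha_0}\kappa^{-5},\qquad \operatorname{Var}X_j\le C\,\mathbb EX_j+n^{-c}(\mathbb EX_j)^2 .$$
Take $C_1$ large and $\kappa\ge n^{-c}$ with $c$ small. Chebyshev's inequality then gives $\mathbb P(X_j<1)\le c_1\kappa^5$, with $c_1$ as small as we like.

The probability that at least half of the $X_j$ are below $1$ is at most $2^k(c_1\kappa^5)^{k/2}$. There are at most $(C/\kappa)^{2k}$ choices of $(S,T)$, and the product of the two bounds is at most $e^{-k}$. A union bound over $k$ and $a$ gives $A^\circ(S,T)\ge k/(2t)$ for all such pairs. This proves (i).

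(ii) Lemmas 2.1(ii) and 2.2(ii) give
$$\mathbb E\min(tB_{ij},1)\le CN^{-1}t^{\alpha_0}e^{-\alpha_0|z_{ij}|^2/8}+O(n^{-K}).$$
This also holds conditionally on a regular $g_i$. Given such a $g_i$, the variable $D_i$ is a sum of independent $[0,1]$ variables with bounded total mean. Hence its moments are bounded.

The double sum $Y$ in (ii) has mean at most $CNt^{\alpha_0}+1$. It depends on at most $CN\ell^d$ of the $g_j$, and the terms involving $g_j$ total at most $2D_j$. The martingale differences obtained by revealing the $g_j$ in turn are therefore bounded in every $L^k$. Burkholder's inequality gives $\|Y-\mathbb EY\|_{L^k}\le C_k(N\ell^d)^{1/2}$. So $Y\le\mathbb EY+N^{2/3}$ w.h.p., simultaneously for all $a$ and all dyadic $t\ge1/n$. Monotonicity covers the other $t$. ∎

### 7.2 Proofs in Section 3

**Proof of Proposition 3.1.** We work on the events of Lemmas 2.2(i) and 2.3. The argument is deterministic and applies equally after deleting one index.

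*Upper tail.* For a sub-scaling $\eta'$, the set $S=\{i\in V_a:\eta_i'>K\}$ satisfies $K^2A(S,S)\le|S|\le CN$. Lemma 2.3(i) gives $|S|\le N(CK^{-2/q}+n^{-c})$.

*A polynomial bound.* Let $M=\eta_{i_0}$ be the largest entry, and let $j\ne i_0$ lie in the same cell. By (2.1) and $P_{i_0j}\le1$, we have $\eta_j\le n^C/M$. Hence
$$P_{jk}\le n^C(\eta_k/M)e^{-|z_{jk}|^2/5}.$$
For a suitable $C_1$, this is at most $n^{-2}$ unless both $|z_{jk}|\le C_1\sqrt\ell$ and $\eta_k\ge Mn^{-C_1}$.

Any $k\neq i_0$ with these two properties has $1\ge P_{i_0k}\ge M^2n^{-C}$. If no such $k$ exists for any $j$, then $P_{ji_0}\ge1-1/n$ for every other $j$ in the cell, which is impossible. So $M\le n^C$, and (2.1) gives the bound for far pairs.

*Lower tail and long edges.* Let $r_j=\min_{i\in V_a}|z_{ij}|$ and
$$E_K=\{j:r_j\le\ell,\ \eta_j>Ke^{r_j^2/32}\}.$$
Summing the upper tail over cells gives $|E_K|\le N(CK^{-c}+n^{-c})$. The columns in $E_K$ carry total mass $|E_K|$. For near pairs with $i\in V_a$ and $j\notin E_K$,
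$$P_{ij}\le\min\big(2\eta_iKe^{-3|z_{ij}|^2/32}B_{ij},1\big).\tag{7.1}$$

Sum over the rows with $\eta_i<K^{-2}$. Their number is at most $|E_K|+\sum_{i\in V_a,j}\min(2B_{ij}/K,1)+1$. Lemma 2.3(ii) now proves (i).

For (ii), take $K=e^{r^2/32}$ and discard the rows with $\eta_i>K$ and the columns in $E_K$. By (7.1), the remaining near entries with $|z_{ij}|\ge r$ are at most $\min(2e^{-r^2/32}B_{ij},1)$. Apply Lemma 2.3(ii) again.

For (iii), use (i) to remove the indices with small $\eta_i$ from $S$ and $T$, and apply Lemma 2.3(i). ∎

**Proof of Lemma 3.2.** Let $v=\log(\eta'/\eta)$ and $P'_{ij}=P_{ij}e^{v_i+v_j}$. Put $\omega_i=\operatorname{sign}(v_i)\mathbf 1\{|v_i|>\delta\}$. Then
$$\sum_{i,j}(P'_{ij}-P_{ij})(\omega_i+\omega_j)=2\sum_i\omega_i(r_i'-1)\le2\delta'n .$$
Every term on the left is nonnegative, because $\omega_i$ is an odd nondecreasing function of $v_i$. A term with $\omega_i=\omega_j\neq0$ is at least $2(1-e^{-2\delta})P_{ij}$.

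By Proposition 3.1(iii), each cell containing $\kappa N$ indices with the same nonzero $\omega_i$ contributes at least $c(\delta,\kappa)N$. Choose first $\kappa$ and then $\delta'$ small. ∎

**Proof of Proposition 3.3.**

*Step 1: the weighted graph.* Fix $\delta>0$ and call $i,j$ adjacent if $A^\circ_{ij}\ge\delta$. Condition on $y_1,y_2$ lying in a common cell that shrinks to $x\in\mathcal M_f$. Explore the neighborhoods of $1$ and $2$ breadth first, revealing $(y_j,g_j)$ one vertex at a time.

After boundedly many steps, the revealed vertices are regular w.h.p. The others are independent, each conditioned only on an event of probability $1-O(1/n)$. By Lemmas 2.1 and 2.2(ii), an unrevealed vertex satisfies two estimates:

- It is adjacent to the current vertex, with marks in a given continuity set of measure $I$ under (3.1), with probability $(I+o(1))/n$.
- It is adjacent to two given revealed vertices with probability $O(1/(nN))$.

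The integrals over $z$ are dominated by $Ce^{-\alpha_0|z|^2/4}$. So offspring are asymptotically Poisson, no cycle closes, and the explorations do not meet. The two neighborhoods converge to independent copies of the truncated $\mathcal T_x$, and by Lemma 2.2(i) the same holds for $A$. By a second moment computation, cell averages of a local function $\Psi$ converge to $\mathbb E_x\Psi$.

Lemma 2.1(iii) also gives
$$\limsup_n\ \mathbb E\sum_jA^\circ_{1j}\mathbf 1\{A^\circ_{1j}<\delta\}\le C\delta^{1-\alpha(x)}.\tag{7.2}$$

If instead $x\notin\mathcal M_f$, Lemma 2.1(iii) shows that vertex $1$ has no adjacent vertex w.h.p. The truncated row sum has conditional variance $O(\delta)$. Hence, for bounded continuous $F$,
$$\sum_jA_{1j}F(z_{1j})\to p(x)\int_{T_x\mathcal M}e^{-|z|^2/4}F(z)\,dz\quad\text{in probability}.\tag{7.3}$$

Let $i_*$ be a uniform index. Say that sample vectors $u^{(n)}$ have a factor $u$ as *local limit* if for every $\delta>0$ some local function $\Psi$ satisfies
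$$\mathbf E\min(|u-\Psi|,1)<\delta,\qquad \limsup_n\mathbb E\big[\min(|u^{(n)}_{i_*}-\Psi_{i_*}|,1);\,y_{i_*}\in\mathcal M_f\big]<\delta.$$
The moment bound on $D_i$ shows that a set of few exceptional vertices carries little total weight $\min(A_{ij},1)$. So approximations valid at most vertices also hold at the neighbors of most vertices.

*Step 2: regularized scaling.* Fix $\kappa>0$. In the sample, and on the tree with $w$ in place of $A$, define
$$\eta^{(0)}_i=1/\kappa,\qquad \eta_i^{(k+1)}=\Big(\kappa+\sum_jA_{ij}\eta_j^{(k)}\Big)^{-1}.$$
This map reverses order. The even iterates therefore decrease to some $\eta^+$, the odd ones increase to some $\eta^-\le\eta^+$, and
$$\eta_i^\pm\Big(\kappa+\sum_jA_{ij}\eta_j^\mp\Big)=1.$$
Sum over $i$, or on the tree apply mass transport. The two double sums agree, so $\eta^+=\eta^-=:\eta^\kappa$.

By Step 1, (7.2) and induction, each sample iterate has the corresponding tree iterate as local limit. Since $\eta^\kappa$ lies between consecutive iterates, the same is true of $\eta^\kappa$.

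*Step 3: removing $\kappa$.* The sample vector $\eta^\kappa$ is a sub-scaling with deficits $\kappa\eta_i^\kappa\le1$. By Proposition 3.1(i), their mean is at most $\kappa K+CK^{-c}+o(1)$ for every $K$.

Lemma 3.2 shows that $\log\eta^\kappa$ is close to $\log\eta$ at most sample vertices when $\kappa$ is small. Hence the tree factors $\log\eta^\kappa$ are Cauchy in measure as $\kappa\to0$. Their limit, denoted $\log\eta$, depends only on $x$ and the weights, and is the local limit of the sample vector $\log\eta$. The tails in Proposition 3.1(i) pass to the limit and give $\mathbf E|\log\eta|<\infty$.

Consider the $P$-mass of pairs with $A_{ij}<\delta$ and $y_i$ in a compact subset of $\mathcal M_f$. It is at most $2\#\{i:\eta_i>K\}$ plus $K^2$ times their $A$-mass. By (7.2) it is a small fraction of $n$ when $K$ is large and then $\delta$ is small. So no mass is lost in the limit, and the tree rows sum to one.

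Proposition 3.1(ii) bounds all moments of $|z|$ under $\Pi_n$, and hence all empirical moments of $R_i$. Thus $R$ has local limit $R_o$, and (i) holds over $\mathcal M_f$.

*Step 4: outside $\mathcal M_f$.* Since $\mathcal M_f$ is open, only $o(n)$ of its vertices lie within any fixed multiple of $h$ of its complement. Treat these as exceptional.

Put $\tilde p=(4\pi)^{d/2}p$. By (7.3) and induction, $\eta_i^{(k)}-t_k(y_i)\to0$ at most vertices outside $\mathcal M_f$, where $t_0=1/\kappa$ and $t_{k+1}=1/(\kappa+\tilde pt_k)$. Let $k\to\infty$ and then $\kappa\to0$, as in Steps 2 and 3. This gives $\eta_i-\tilde p(y_i)^{-1/2}\to0$ at most such vertices. By (7.3) and the unit row sums, $\sum_jP_{ij}\delta_{z_{ij}}$ converges there to $\mathcal N(0,2I)$. This completes (i).

*Step 5: proof of (ii).* Approximate the indicators of $S$ and $T$ in $L^1(\mathbf E)$ by $[0,1]$-valued local functions. The error under $\Pi$ is small, because both marginals of $\Pi$ equal $\mathbf E$.

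By Step 1, over most of the indicated set of $x$, each approximating function exceeds $1/2$ on at least $c\kappa N$ vertices of each cell. Pairs within a cell have $|z_{ij}|\le2$. Apply Proposition 3.1(iii) and pass to the limit using Step 3. ∎

**Proof of Theorem 3.4.** Write $\omega=\zeta\cdot z_{oj}$ and $\mathcal E=2\int_{\mathcal M_f}|\zeta|^2p$. Let $0<s\le1$.

*Step 1: the tilt.* Given a vertex $i$, call the vertices at even distance from $i$ rows and the others columns. Change the marks of each edge from a row $k$ to a column $l$ by
$$(w_{kl},z_{kl})\mapsto\big(w_{kl}e^{s\zeta\cdot z_{kl}-s^2|\zeta|^2},\ z_{kl}-2s\zeta\big).$$
In the coordinates $(Z,z)$ with $w=Ze^{-|z|^2/4}$, the intensity (3.1) is a multiple of $Z^{-\alpha-1}dZ\,dz$, and this map only translates $z$. So the new tree has the original law.

Let $\eta_i^s$ be the value of $\eta$ at $i$ in the new tree, and define $\eta_i^{-s}$ likewise. A neighbor of $i$ produces the same new tree with parameter $-s$. Therefore
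$$P^s_{ij}=\eta_i^s\,w_{ij}e^{s\zeta\cdot z_{ij}-s^2|\zeta|^2}\,\eta_j^{-s}$$
has unit row sums. It also has unit column sums, because $P^s_{ij}=P^{-s}_{ji}$.

In the new tree the labels are centered and independent of the weights. Under $\mathbb E_x\sum_jP^s_{oj}$, the original label $z_{oj}$ is thus $\mathcal N(2s\zeta,2\beta I)$.

Write $P^s_{oj}=P_{oj}e^{sX}$ and $Y=(e^{sX}-1)/s$. Then
$$X=\omega+F^+_o+F^-_j,\qquad F^\pm=\frac{\log\eta^{\pm s}-\log\eta}{s}-\frac{s|\zeta|^2}2 .$$
The factors $F^\pm$ are integrable. Given $x$ they have the same law, by the symmetry $z\mapsto-z$.

The row and column sums give $\Pi(Y\chi_o)=\Pi(Y\chi_j)=0$ for every integrable factor $\chi$. The mean of the label gives $\Pi(Y\omega)=\mathcal E$. Hence
$$\Pi(XY)=\mathcal E,\qquad \Pi\big(Y(\omega+\chi_j-\chi_o)\big)=\mathcal E.\tag{7.4}$$
Since $|X|+|Y|\le C(1+XY)$, both $\Pi(|X|)$ and $\Pi(|Y|)$ are bounded uniformly in $s$.

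*Step 2: lower bound.* Let $\theta=\omega+\chi_j-\chi_o$ with $\chi$ bounded. We have $0<Y/X\le1+s|Y|$. By (7.4) and Cauchy–Schwarz,
$$\mathcal E^2\le\mathcal E\,\big(\Pi(\theta^2)+\Pi(s|Y|\theta^2)\big).$$
Now $\Pi(s|Y|)\to0$ as $s\to0$. Also $\Pi(s|Y|\theta^4)$ stays bounded, because $sP|Y|\le P+P^s$. The last term in the display therefore vanishes, and $\Pi(\theta^2)\ge\mathcal E$.

*Step 3: upper bound.* The sets $S=\{F^+>K\}$ and $T=\{F^->K\}$ have equal probability given $x$. On edges from $S$ to $T$ with $|z|\le2$, we have $X\ge2K-2\|\zeta\|_\infty$. Proposition 3.3(ii) and the bound on $\Pi(|X|)$ give
$$\mathbf E\,\mathbf 1\{F^+>K\}\le\kappa+C(\kappa)/K$$
for every $\kappa>0$ and large $K$. The lower tails are treated in the same way. So the set $\mathcal B=\{|F_o^+|>K\text{ or }|F_j^-|>K\}$ satisfies $\Pi(\mathcal B)\to0$ as $K\to\infty$, uniformly in $s$.

Let $X^K=\omega+[F_o^+]_K+[F_j^-]_K$. It lies between $\omega$ and $X$, and equals $X$ outside $\mathcal B$. With $M=|\omega|+2K$,
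$$(X^K)^2\le\min(X^2,M^2)+\omega^2\mathbf 1_{\mathcal B},\qquad \min(X^2,M^2)\le e^{sM}XY .$$
Use the second inequality where $|\omega|\le s^{-1/2}$, and the Gaussian tail of $\omega$ elsewhere. This gives
$$\limsup_{s\to0}\Pi\big((X^K)^2\big)\le\mathcal E+C\sup_s\Pi(\mathcal B)^{1/2}.$$
Finally,
$$\tfrac12\big(X^K(o,j)-X^K(j,o)\big)=\omega+\chi_j-\chi_o,\qquad \chi=\tfrac12\big([F^-]_K-[F^+]_K\big).$$
Since $\Pi$ is symmetric, the norm of this function is at most that of $X^K$. Let $K\to\infty$. ∎

### 7.3 Proofs in Section 4

For $s_a\ge0$ and fixed $k$, splitting according to the integer part of $|z_{ij}|$ and using Proposition 3.1(ii) gives
$$\Pi_n\Big((1+|z_{ij}|)^k\max\big\{s_a^2:|q_a-y_i|\le Ch(1+|z_{ij}|)\big\}\Big)\le C\sum_ah^ds_a^2.\tag{7.5}$$

**Proof of Proposition 4.1.** Put $e_a=N^{-1}\sum_{i,j\in Q_a}P_{ij}(\nabla_hu)_{ij}^2$. Bounded overlap gives $\sum_ah^de_a\le C$.

Suppose $|q_a-q_b|\le4h$ and $m_a>m_b$. Apply Proposition 3.1(iii) to $\{i\in V_a:u_i\ge m_a\}$ and $\{j\in V_b:u_j\le m_b\}$. Together with the symmetric case, this gives $|m_a-m_b|\le Ch\sqrt{e_a}$. So on $C_a$,
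$$|U_n-m_a|\le Ch\sqrt{e_a},\qquad |\nabla U_n|\le C\sqrt{e_a}.$$
Also $\sum_ah^dm_a^2\le C\|u\|_n^2$. With (7.5), these estimates prove the displayed bound.

Next apply Proposition 3.1(iii) to $\{u>m_a+Kh\sqrt{e_a}\}$ and $\{u\le m_a\}$ within $V_a$, and likewise with signs reversed. For large $K$, at most $\kappa N$ indices of $V_a$ satisfy $|u_i-m_a|>Kh\sqrt{e_a}$. Markov's inequality for the $e_a$ completes the proof. ∎

**Proof of Proposition 4.2.** Let $\Theta_\zeta$ be the projection of $\zeta\cdot z$, in $L^2(\Pi)$, onto the orthogonal complement of the gradients $\chi_j-\chi_o$ of bounded factors. It is antisymmetric, so orthogonality gives $\sum_jP_{oj}\Theta_\zeta(o,j)=0$ almost surely.

By Theorem 3.4 and polarization,
$$\Pi(\Theta_\zeta\,\zeta'\cdot z)=\Pi(\Theta_\zeta\Theta_{\zeta'})=2\int_{\mathcal M_f}\zeta\cdot\zeta'\,p$$
for all bounded $\zeta'$. Hence $\mathbb E_x\sum_jP_{oj}\Theta_\zeta(o,j)z_{oj}=2\zeta(x)$ for almost every $x$.

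Take $\zeta=\nabla\varphi$. By density, there is a local function $\chi$ for which $\zeta\cdot z+\chi_j-\chi_o$ is as close to $\Theta_\zeta$ in $L^2(\Pi)$ as we wish. Evaluate $\chi$ on the sample. Then
$$\theta_{ij}=\nabla\varphi(y_i)\cdot z_{ij}+\chi_j-\chi_i+O(h|z_{ij}|^2).$$
Outside $\mathcal M_f$, the law $\mathcal N(0,2I)$ gives mean zero and flux $2\nabla\varphi$ with no corrector.

The three estimates now follow from Proposition 3.3(i), with
$$\varpi(t)=2\Pi\big((|\Theta_\zeta|-t)_+^2\big)+\int_{\mathcal M}\mathbb E(|\zeta\cdot\mathsf N|-t)_+^2\,p.$$
For the second estimate, Proposition 3.1(ii) bounds the $J_a$ uniformly, so their $L^1$ convergence implies $L^2$ convergence. ∎

**Proof of Theorem 4.3.** It suffices to prove convergence along a further subsequence of any given subsequence. By Borel–Cantelli, we may assume that the preceding high-probability statements hold eventually, almost surely, for countably many parameter values and a $C^1$-dense set of smooth $\varphi$. We argue for one such realization, and omit $\rho_X$.

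*Step 1: compactness.* Let $f$ be smooth and $u=(1+L)^{-1}f$. The matrix $(1+L)^{-1}$ is stochastic, so $u$ is bounded. Testing the equation with $u$ bounds $\langle u,Lu\rangle_n$.

By Proposition 4.1, along a subsequence $U_n\to U$ weakly in $H^1$ and strongly in $L^2$, and $\|u-U_n\|_n\to0$. Testing the equation with $\varphi+h\chi$ gives
$$\tfrac12\Pi_n(\theta\,\nabla_hu)\to\int(f-U)\varphi\,p\tag{7.6}$$
for every fixed $\delta$ in Proposition 4.2.

*Step 2: smoothing.* For fixed $R\ge1$, let $U_R=e^{R^2\epsilon\Delta}U_n$. Then $U_R\to U$ weakly in $H^1$. The spectral theorem and elliptic regularity give
$$\|U_R-U_n\|_{L^2}\le CRh,\qquad \|\nabla^kU_R\|_{L^2}\le C_k(Rh)^{1-k}\quad(k\ge1).$$
Sobolev embedding on balls of radius comparable to $h$, together with Proposition 4.1, yields
$$\sum_ah^d\sup_{C_a}\Big(\frac{|U_R-U_n|^2}{R^2h^2}+|\nabla U_R|^2+R^2h^2|\nabla^2U_R|^2\Big)\le C.\tag{7.7}$$
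Let $a(i)$ be the cell of $i$. Integrating $\nabla U_R$ along a minimizing geodesic and applying (7.5) gives
$$\Pi_n\big((\nabla_hU_R)^2\big)\le C,\qquad \Pi_n\Big(\big((\nabla_hU_R)_{ij}-\nabla U_R(q_{a(i)})\cdot z_{ij}\big)^2\Big)\le C/R^2 .$$
Since $\Pi_n(\theta^2)\le C$ uniformly in $\delta\le1$, the flux estimate of Proposition 4.2 implies
$$\limsup_n\Big|\Pi_n(\theta\,\nabla_hU_R)-2\int\nabla U\cdot\nabla\varphi\,p\Big|\le C\big(R^{-1}+\sqrt\delta\big).\tag{7.8}$$

*Step 3: the remainder.* Put $\tilde u=(u-U_R)/h$, so that $\Pi_n((\tilde u_j-\tilde u_i)^2)\le C$ with $C$ independent of $R$. By Proposition 4.1 and (7.7), for each $\kappa$ there is $K=K(R,\kappa)$ such that $|\tilde u_i|\le K$ outside a set of $\kappa n$ indices. The pairs meeting this set have $\Pi_n$-measure at most $2\kappa$.

Split $\tilde u=[\tilde u]_K+(\tilde u-[\tilde u]_K)$. Since $\theta$ is antisymmetric, summation by parts bounds the contribution of $[\tilde u]_K$ to $\Pi_n(\theta\,(\tilde u_j-\tilde u_i))$ by $2K\delta$.

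The increments of $\tilde u-[\tilde u]_K$ are bounded by those of $\tilde u$, and vanish except on the pairs just described. Cauchy–Schwarz gives, for integers $t\le1/\delta$,
$$\big|\Pi_n(\theta\,(\tilde u_j-\tilde u_i))\big|\le2K\delta+C\big(\varpi(t)+\delta+t^2\kappa\big)^{1/2}.\tag{7.9}$$

Choose $R$ and $t$ large, then $\kappa$ small, and then $\delta$ small. Equations (7.6), (7.8) and (7.9) give
$$\int\nabla U\cdot\nabla\varphi\,p=\int(f-U)\varphi\,p .$$
Thus $U=(1-\Delta_p)^{-1}f$, which is smooth. The cell oscillation bounds of Proposition 4.1 give $\|U_n-U\|_n\to0$. Hence $\|u-U\|_n\to0$.

*Step 4: conclusion.* For an eigenpair $(\mu,\psi)$ of $-\Delta_p$, we have shown
$$\|(1+L)^{-1}\psi-(1+\mu)^{-1}\psi\|_n\to0.\tag{7.10}$$
So the spectral measure of $L$ at $\psi$ concentrates at $\mu$. This proves (i) for finite sums of eigenfunctions. The general case follows by density, since $\mathbb E\|\rho_Xf\|_n^2=\|f\|_{L^2(p)}^2$.

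For (ii), take any sequence of unit eigenvectors $v$ with eigenvalues converging to some $\lambda$. Proposition 4.1 applies to them. Along a subsequence $U_n\to U$ in $L^2$, and $v-U_n\to0$ in empirical measure. Both are bounded in $\|\cdot\|_n$, so $\|v-U_n\|_{1,n}\to0$.

Pairing (7.10) with $v$ shows that $U$ is orthogonal to every eigenfunction with $\mu\ne\lambda$. So $U$ is zero or an eigenfunction with eigenvalue $\lambda$. In either case it is smooth, and $\|v-U\|_{1,n}\to0$. A failure of (ii) with probability bounded away from zero would produce a sequence contradicting this. ∎

**Proof of Theorem 4.4.** We have $(\nabla_hf)_{ij}=\nabla f(y_i)\cdot z_{ij}+O(h|z_{ij}|^2)$ and $h(Lf)_i=-\sum_jP_{ij}(\nabla_hf)_{ij}$. Apply Proposition 3.3(i), and use that the tree labels are independent $\mathcal N(0,2\beta I)$ given the weights. ∎

### 7.4 Proofs in Section 5

We use the matrix Chernoff inequality [26]. If $X_j$ are independent positive semidefinite $k\times k$ matrices with $\|X_j\|_2\le R$, then
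$$\mathbb P\Big(\big\|\sum X_j\big\|_2\ge s\Big)\le k2^{-s/R}\qquad\text{for }s\ge2e\big\|\sum\mathbb EX_j\big\|_2.$$

**Proof of Lemma 5.2.** Drop the index $t$. The comparison with $A$ follows from Lemma 2.2. Given a regular $g_i$, the entries of row $i$ are independent, so Bernstein's inequality gives the row sums.

Put $\bar H=\Lambda/|V_a|$. Let $\tilde H$ have off-diagonal entries $H_{ij}-\bar H$ and zero diagonal. Since $\bar H\le1=o(\Lambda)$, it suffices to bound $\tilde H$.

For a uniformly random subset $S\subset V_a$, let $\tilde H_S$ retain only the rows in $S$ and the columns outside $S$. Then $\tilde H=4\mathbb E_S\tilde H_S$.

Fix $S$ and condition on regular $(g_i)_{i\in S}$. The columns $\mathbf c_j$ of $\tilde H_S$ are independent. By Lemma 2.2(ii), $\mathbb E\,\mathbf c_j\mathbf c_j^T$ has diagonal entries $O(\bar H)$ and off-diagonal entries $O(n^{-c}\bar H^2)$. Therefore
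$$\Big\|\sum_j\mathbb E\,\mathbf c_j\mathbf c_j^T\Big\|_2\le C(\Lambda+n^{-c}\Lambda^2).$$
The row sum estimate gives $|\mathbf c_j|^2\le C\Lambda$ outside an event of superpolynomially small probability. Apply matrix Chernoff to $\mathbf c_j\mathbf c_j^T\mathbf 1\{|\mathbf c_j|^2\le C\Lambda\}$. This gives $\|\tilde H_S\|_2^2\le\Lambda^{3/2}+n^{-c/2}\Lambda^2$, again outside such an event. Since $\|\tilde H_S\|_2\le n$ always, we may average over $S$ and take a union bound over cells. ∎

**Proof of Proposition 5.3.** Fix $i\in V_a$. Let $\eta'$ and $P'$ be the scaling vector and scaled matrix after deleting $i$. They do not depend on $g_i$. Write $H',\Lambda'$ for $H^{n^\delta},\Lambda_{n^\delta}$.

*Step 1: a large core.* Start from $\{j\in V_a\setminus\{i\}:\eta'_j\ge3n^{-\delta}\}$. By Proposition 3.1(i), its complement in $V_a$ has size $k\le Nn^{-c}$. Repeatedly remove any vertex whose $H'$-weight into the remaining set is below $\Lambda'/2$, and call the final set $\mathcal C$.

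Suppose $k$ vertices were removed. Together with the initial complement, they would form a set $S$ of size $2k$ with $H'(S,S)\ge k\Lambda'/3$. But Lemma 5.2 gives $H'(S,S)=o(k\Lambda')$. Hence $|V_a\setminus\mathcal C|\le2Nn^{-c}$.

The set $\mathcal C$ does not depend on $g_i$. Condition on the other noise vectors, assumed regular, and on this size bound. Expanding the $r$-th power and using Lemma 2.2(ii) gives
$$\mathbb E\Big(\sum_{j\in V_a\setminus\mathcal C}H^t_{ij}\Big)^r\le C_r(1+\Lambda_tn^{-c})^r .$$
With $r$ large, Markov's inequality shows that this sum is $o(\Lambda_t)$ w.h.p., simultaneously for all $i$.

*Step 2: reinserting $i$.* Let $v_j=\log(\eta_j/\eta_j')$ and $\omega_j=[v_j]_1$. Then
$$\sum_{j,l\ne i}(P_{jl}-P'_{jl})(\omega_j+\omega_l)=-2\sum_jP_{ij}\omega_j\le2 .$$
The number $\omega_j+\omega_l$ lies between $0$ and $v_j+v_l$, and has modulus at most $2$. So each term on the left is at least $cP'_{jl}(\omega_j+\omega_l)^2$.

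On $\mathcal C\times\mathcal C$ we have $P'\ge cn^{-3\delta}H'$. The definition of $\mathcal C$ and Lemma 5.2 give
$$\sum_{j,l\in\mathcal C}H'_{jl}(\omega_j+\omega_l)^2\ge(1-o(1))\Lambda'\sum_{j\in\mathcal C}\omega_j^2 .$$
Thus $\sum_{\mathcal C}\omega_j^2\le Cn^{3\delta}$. All but $Cn^{3\delta}$ vertices of $\mathcal C$ therefore have $\eta_j\ge\eta_j'/e\ge n^{-\delta}$. Since $H^t\le1$ and $\Lambda_t\ge cn^{4\delta}$, the first claim follows.

Finally, $1\ge\eta_i\sum_{j\in V_a}A_{ij}\eta_j\ge c\eta_in^{-\delta}\Lambda_t/t$. So $\eta_i\le n^{C\delta}$, and $\delta$ is arbitrary. ∎

**Proof of Theorem 5.1(i).** There are $n^{1+\nu+o(1)}$ near pairs. W.h.p. they all have $G_{ij}\le(1+o(1))\sqrt{2(1+\nu)\ell}$. By Lemma 2.1(iii),
$$\max_{i,j}A_{ij}\le n^{\mathsf t(\max\beta)+o(1)}.$$
Also $\max_iD_i\le n^{o(1)}$ by Lemma 2.3(ii). Hence all row sums of $A$ are at most $T=n^{a'}$, for some $a'\in(0,2a)$.

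Let $u$ satisfy $\|u\|_n^2+\langle u,Lu\rangle_n\le C_0$. We show that $\|u-U_n\|_n\to0$. Put $S=\{i:\eta_i<(2T)^{-1/2}\}$, and take $\delta<a'/2$ and $t$ as in Proposition 5.3.

*Vertices outside $S$.* In a cell, let $\mathcal G=\{j\in V_a:\eta_j\ge n^{-\delta}\}\subset V_a\setminus S$. Let $\bar u$ be the mean of $u$ on $\mathcal G$, and put $w=(u-\bar u)\mathbf 1_{V_a\setminus S}$.

The vector $w\mathbf 1_{\mathcal G}$ has sum zero. Proposition 5.3 and Lemma 5.2 therefore give
$$\sum_{i\in V_a\setminus S,\ j\in\mathcal G}H^t_{ij}(u_i-u_j)^2\ge(1-o(1))\Lambda_t|w|^2-2w^TH^t(w\mathbf 1_{\mathcal G})\ge(1-o(1))\Lambda_t|w|^2 .$$
On these pairs $P_{ij}\ge T^{-1/2}n^{-C\delta}H^t_{ij}$.

By Proposition 3.1(i), $\mathcal G$ contains almost all of $V_a$, so $N(m_a-\bar u)^2\le C|w|^2$. Summing over cells and using $|U_n-m_a|\le Ch\sqrt{e_a}$ gives
$$\|(u-U_n)\mathbf 1_{S^c}\|_n^2\le C\epsilon\,T^{1/2}n^{C\delta}.$$
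For small $\delta$ this tends to zero, because $a'<2a$.

*Vertices in $S$.* For $i\in S$ we have $\sum_{j\in S}P_{ij}\le1/2$. Hence
$$(u_i-U_n(y_i))^2\le6\sum_{j\notin S}P_{ij}\Big[(u_i-u_j)^2+(u_j-U_n(y_j))^2+(U_n(y_j)-U_n(y_i))^2\Big].$$
Sum over $i\in S$, using the unit column sums and Proposition 4.1. This proves $\|u-U_n\|_n\to0$.

*Conclusion.* The proof of Theorem 4.3(ii) now gives convergence in $\|\cdot\|_n$. So orthonormal eigenvectors with bounded eigenvalues converge, along subsequences, to orthonormal eigenfunctions with the limiting eigenvalues. Thus $\liminf\lambda_k\ge\mu_k$.

By Theorem 4.3(i), every neighborhood of an eigenvalue of $-\Delta_p$ eventually contains at least as many eigenvalues of $L$ as its multiplicity. Thus $\limsup\lambda_k\le\mu_k$. Both assertions follow. ∎

**Proof of Theorem 5.1(ii).** Choose a ball on which $\beta\ge\beta_1>\beta_*$. There are $\asymp nN$ pairs lying in a common cell inside this ball. Call such a pair *heavy* if $G_{ij}\ge\sqrt{(2-\delta)\log(nN)}$. For small $\delta$, heavy pairs satisfy $A_{ij}\ge n^{2a+c}$.

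By Lemma 2.2(ii), the expected number of heavy pairs is $(nN)^{\delta/2+o(1)}$. Disjoint pairs are independent. Two pairs sharing a vertex are independent given its noise vector, with asymptotically unchanged probabilities when that vector is regular. So Chebyshev's inequality shows that the number of heavy pairs is asymptotic to its mean.

Given regular $g_i,g_j$, Lemmas 2.1(ii) and 2.2(ii) give
$$\mathbb P\Big(\sum_{l\ne i,j}A^\circ_{il}>\ell\Big)\le\mathbb E\sum_{l\ne i,j}\min(A^\circ_{il}/\ell,1)\le C\ell^{-\alpha_0}.$$
The same holds for $j$. Hence w.h.p. there are polynomially many heavy pairs for which the remaining row sums of $A$ at both endpoints are at most $2\ell$.

For such a pair, put $s_i=\sum_{l\ne i,j}A_{il}\eta_l$, and define $s_j$ likewise. Proposition 5.3 gives $s_i,s_j\le n^{o(1)}$. Since $1-P_{ij}=\eta_is_i=\eta_js_j$ and $\eta_i\eta_jA_{ij}\le1$,
$$(1-P_{ij})^2\le s_is_j/A_{ij}\le\epsilon^2n^{-c+o(1)} .$$

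These pairs are disjoint, because each has $P_{ij}>1/2$. The indicator of each has Rayleigh quotient $(1-P_{ij})/\epsilon\le n^{-c/3}$. On the span of $k$ such indicators, the Rayleigh quotient is at most $2n^{-c/3}$. The min–max principle gives $\lambda_k\to0$. ∎

## References

[1] D. Ageev, Y. Aizenbud. Spectral stability and convergence of the unnormalized graph Laplacian on noisy point clouds. arXiv:2611.23573.

[2] D. Aldous, R. Lyons. Processes on unimodular random networks. *Electron. J. Probab.* 12, 2007.

[3] D. Aldous, J. M. Steele. The objective method. In *Probability on Discrete Structures*, Springer, 2004.

[4] G. Ben Arous, L. Bogachev, S. Molchanov. Limit theorems for sums of random exponentials. *Probab. Theory Related Fields* 132, 2005.

[5] G. Biroli, M. Mézard. Kernel density estimators in large dimensions. arXiv:2408.05807.

[6] C. Bordenave, P. Caputo, D. Chafaï. Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph. arXiv:0903.3528.

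[7] J. Calder, N. García Trillos. Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs. *Appl. Comput. Harmon. Anal.* 60, 2022.

[8] X. Cheng, B. Landa. Bi-stochastically normalized graph Laplacian: convergence to manifold Laplacian and robustness to outlier noise. arXiv:2206.11386.

[9] X. Cheng, N. Wu. Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. arXiv:2101.09875.

[10] A. Collevecchio, P. Jung. On the speed and spectrum of mean-field random walks among random conductances. arXiv:1702.04087.

[11] B. Derrida. Random-energy model: an exactly solvable model of disordered systems. *Phys. Rev. B* 24, 1981.

[12] X. Ding, H.-T. Wu. Impact of signal-to-noise ratio and bandwidth on graph Laplacian spectrum from high-dimensional noisy point cloud. arXiv:2011.10725.

[13] D. Duan, H. Lyu, W. Powell. Scaling limit of Sinkhorn-rescaled random matrices via stability of static Schrödinger bridges. arXiv:2604.23461.

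[14] N. El Karoui, H.-T. Wu. Graph connection Laplacian methods can be made robust to noise. *Ann. Statist.* 44, 2016.

[15] A. Faggionato. Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit. *Electron. J. Probab.* 13, 2008.

[16] F. Flegel. Localization of the principal Dirichlet eigenvector in the heavy-tailed random conductance model. *Electron. J. Probab.* 23, 2018.

[17] C. Kipnis, S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104, 1986.

[18] B. Landa. Scaling positive random matrices: concentration and asymptotic convergence. arXiv:2012.06393.

[19] B. Landa, X. Cheng. Robust inference of manifold density and geometry by doubly stochastic scaling. arXiv:2209.08004.

[20] B. Landa, R. R. Coifman, Y. Kluger. Doubly-stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. arXiv:2006.00402.

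[21] N. F. Marshall, R. R. Coifman. Manifold learning with bi-stochastic kernels. *IMA J. Appl. Math.* 84, 2019.

[22] F. Murat, L. Tartar. H-convergence. In *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[23] J. Salez. Weighted enumeration of spanning subgraphs in locally tree-like graphs. *Random Structures Algorithms* 43, 2013.

[24] U. Schulz, J. Villain, E. Brézin, H. Orland. Thermal fluctuations in some random field models. *J. Stat. Phys.* 51, 1988.

[25] R. Sinkhorn, P. Knopp. Concerning nonnegative matrices and doubly stochastic matrices. *Pacific J. Math.* 21, 1967.

[26] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

[27] C. L. Wormell, S. Reich. Spectral convergence of diffusion maps: improved error bounds and an alternative normalization. *SIAM J. Numer. Anal.* 59, 2021.

[28] J. A. Zavatone-Veth, C. Pehlevan. Nadaraya–Watson kernel smoothing as a random energy model. arXiv:2408.03769.
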